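\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Tset}{\mathbb T}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ib}{\mathbf i}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ol}{\overline}

\begin{document}
\title[Cauchon diagrams of Demazure ideals]
{A short proof of the Geiger--Yakimov theorem\\ on quantum Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torus invariant prime ideals of a quantum Schubert cell algebra
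$\UU^-[w]$ can be classified by Cauchon diagrams or by Demazure modules.
Geiger and Yakimov proved that the two classifications agree. We give a short
proof of their theorem, for all base fields and all deformation parameters
that are not roots of unity. The ideals that avoid the last root vector are
identified by counting, and the remaining ones by testing them on one
singular weight. The same method also gives their formula for the Cauchon
generators in terms of quantum minors.
\end{abstract}
\maketitle

\section{Introduction}

To an element $w$ of the Weyl group $W$ of a simple Lie algebra $\g$,
De Concini--Kac--Procesi \cite{DKP} and Lusztig \cite{L} attached a
subalgebra $\UU^-[w]$ of $\UU_q(\g)$, which quantizes the coordinate ring of
the Schubert cell of $w$. A torus $\Tset^r$ acts on it, and by the theory of
Goodearl and Letzter \cite{GL} its prime spectrum is stratified by finitely
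many invariant prime ideals.

These ideals have been described in two ways. A reduced word
$\ib=(\al_1,\ldots,\al_l)$ for $w$ presents $\UU^-[w]$ as an iterated Ore
extension. Cauchon's deleting derivations algorithm \cite{Ca} then encodes
each invariant prime $J$ by a subset $D=\CD(J)$ of $[1,l]$, its Cauchon
diagram, and one writes $J=J_D$. M\'eriaux and Cauchon \cite{MC} showed that
the diagrams which occur are the index sets $\LP_\ib(y)$ of the left positive
subwords of $\ib$, one for each $y\le w$. In the other description, due to
Yakimov \cite{Y1,Y2} and based on work of Joseph \cite{J} and Gorelik
\cite{Go}, each $y\le w$ gives an invariant prime $I_w(y)$ defined by
Demazure modules. M\'eriaux and Cauchon asked whether the two labelings
coincide. The answer is the main theorem of Geiger and Yakimov
\cite[Theorem 1.1]{GY}.

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, $\KK$ any field, and $q\in\KK^*$ not a root
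of unity. For every $w\in W$, every reduced word $\ib$ for $w$, and every
$y\le w$,
\[
\CD(I_w(y))=\LP_\ib(y),\qquad\text{that is,}\qquad I_w(y)=J_{\LP_\ib(y)}.
\]
\end{theorem}

Together with Yakimov's classification (Theorem \ref{class} below), this
gives at once the theorem of \cite{MC} and \cite[Theorem 1.2]{GY}.

\begin{corollary}
The Cauchon diagrams of $\UU^-[w]$ are exactly the sets $\LP_\ib(y)$,
$y\le w$. Moreover, $J_{\LP_\ib(y)}\subseteq J_{\LP_\ib(u)}$ if and only if
$y\le u$.
\end{corollary}

Our purpose is to give a short proof of Theorem \ref{main}. As in \cite{GY},
we delete the last letter of $\ib$, which replaces $w$ by $w'=ws_{\al_l}$,
and follow $I_w(y)$ through one step of the algorithm. The step depends on
whether the ideal contains the last root vector $x$. In \cite{GY} it is
analyzed by three separate arguments. An induction on Demazure modules shows
when $x\in I_w(y)$. A formula for the Gelfand--Kirillov dimension of
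$\UU^-[w]/I_w(y)$ settles the case $x\notin I_w(y)$. A study of the weights
of normal elements, by means of a Cayley transform, settles the case
$x\in I_w(y)$. We replace all three by two observations.

\begin{enumerate}
\item On the primes that avoid $x$, the step is a bijection onto the
invariant primes of $\UU^-[w']$, and it can only raise the label $y$ in the
Bruhat order. Counting shows that these primes are the ones with $y\le w'$,
and that their labels do not change.
\item For a dominant weight $\la$ with stabilizer $\{1,s_{\al_l}\}$, the
matrix coefficients of $V(\la)$ give the same elements of $\UU^-[w]$ and of
$\UU^-[w']$. So intersecting with $\UU^-[w']$ preserves $y\la$, and this
leaves only one possible label.
\end{enumerate}

The inductive scheme and the leading coefficient statements in
\S\ref{leading} come from \cite[Theorem 4.5, Propositions 2.5 and 4.7]{GY}.
The bijection in (1) goes back to \cite{Ca} and \cite[\S2]{LLR}. We prove
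these statements below, and no result of \cite{GY} or \cite{MC} is assumed.
Recognizing a prime ideal by the extremal matrix coefficients that it fails
to contain is an idea of Joseph \cite{J}. Like \cite{GY}, we take Yakimov's
earlier classification as given. It is needed to state Theorem \ref{main},
and it says nothing about Cauchon diagrams.

Among related works, Nowlin \cite{N} compared the invariant spectra of a
general Cauchon extension and of its base with the Bruhat intervals below $w$
and $w'$, as abstract posets. Lenagan and Yakimov \cite{LY} built on
\cite{GY} to describe the factors $\UU^-[w]/I_w(y)$ and the contractions of
the ideals $I_w(y)$ in the Kac--Moody setting. We have not found the
arguments (1) and (2) in the literature.

Section \ref{background} recalls the two descriptions, and Section
\ref{diagrams} proves Theorem \ref{main}. In Section \ref{generators}, which
is not needed for that proof, we deduce from the same lemmas the formula
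\cite[Theorem 1.3]{GY} for the elements produced by Cauchon's algorithm.
Throughout, $\Nset=\{0,1,\ldots\}$ and $[1,l]=\{1,\ldots,l\}$.

\section{Background on quantum Schubert cells}\label{background}

\subsection{Quantum groups}
Our conventions are those of \cite{Ja}. Let $\Pi$ be the set of simple roots,
$\QQ$ the root lattice, $\PP^+$ the set of dominant integral weights, and
$\varpi_\al$ the fundamental weights. Weights are ordered by dominance and
$W$ by the Bruhat order. We write $W^{\le w}=\{y\in W\mid y\le w\}$. Put
$q_\al=q^{\langle\al,\al\rangle/2}$, where short roots have square length
$2$, and let $[n]_\al!$ be the symmetric $q_\al$-factorial.

The algebra $\UU_q(\g)$ has generators $E_\al,F_\al,K_\al^{\pm1}$ and is
$\QQ$-graded by weight. The $F_\al$ generate the subalgebra $\UU^-$. Let
$V(\la)$ be the simple type one module with highest weight $\la\in\PP^+$ and
highest weight vector $v_\la$. Lusztig's operators $T_u$, $u\in W$, act on
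$\UU_q(\g)$ and on $V(\la)$, with $T_u(av)=T_u(a)T_u(v)$. We abbreviate
$T_\al=T_{s_\al}$. The vector
\[
v_{u,\la}=T_{u^{-1}}^{-1}v_\la
\]
spans the weight space $V(\la)_{u\la}$. Let $\xi_{u,\la}\in V(\la)^*$ take
the value $1$ on it and vanish on the other weight spaces. Finally, let
$\tau$ be the antiautomorphism of $\UU_q(\g)$ that fixes $E_\al,F_\al$ and
inverts $K_\al$. It satisfies $\tau T_\al=T_\al^{-1}\tau$
\cite[8.18(6)]{Ja}.

\subsection{Positive subwords and the algebras $\UU^-[w]$}
Fix a reduced word $\ib=(\al_1,\ldots,\al_l)$ for $w$, and put
$w_j=s_{\al_1}\cdots s_{\al_j}$. When $l\ge1$ we always write
\[
\al=\al_l,\qquad s=s_\al,\qquad w'=ws,\qquad \ib'=(\al_1,\ldots,\al_{l-1}).
\]
A set $D\subseteq[1,l]$ is \emph{left positive} if, for each $j\in[1,l]$, the
word formed by $\al_j$ followed by the letters $\al_k$ with $k\in D$, $k>j$,
is reduced. Each $y\le w$ is the ordered product $\prod_{k\in D}s_{\al_k}$
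for exactly one left positive set $D$ (apply \cite[Lemma 3.5]{MR} to the
reversed word). This set is $\LP_\ib(y)$.

\begin{lemma}\label{words}
Let $y\le w$. If $y\le w'$, then $\LP_\ib(y)=\LP_{\ib'}(y)$. Otherwise
$ys\le w'$ and $\LP_\ib(y)=\LP_{\ib'}(ys)\sqcup\{l\}$.
\end{lemma}

\begin{proof}
A left positive set for $\ib'$ is left positive for $\ib$, which gives the
first claim. If $y\not\le w'$, then $l\in\LP_\ib(y)$ by the subword property.
Initial segments of reduced words are reduced, so $\LP_\ib(y)\setminus\{l\}$
is left positive for $\ib'$. Its product is $ys$.
\end{proof}

Set $\be_j=w_{j-1}\al_j$, $E_{\be_j}=T_{w_{j-1}}E_{\al_j}$ and
$F_{\be_j}=T_{w_{j-1}}F_{\al_j}$. The algebra $\UU^-[w]$ is generated by
$F_{\be_1},\ldots,F_{\be_l}$. By the Levendorskii--Soibelman relations
\cite[Proposition I.6.10]{BG}, it is an iterated Ore extension
\[
\UU^-[w]=\KK[F_{\be_1}][F_{\be_2};\sigma_2,\delta_2]\cdots
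[F_{\be_l};\sigma_l,\delta_l],
\]
where $\sigma_j$ multiplies elements of weight $\gamma$ by
$q^{\langle\be_j,\gamma\rangle}$ and $\delta_j$ is locally nilpotent. The
torus $\Tset^r=(\KK^*)^{|\Pi|}$ acts through the grading. Since $\KK$ is
infinite, the invariant ideals are the graded ones. The invariant primes of
such an extension are completely prime \cite[Proposition 4.2]{GL}.

\subsection{The Demazure ideals}
For $\xi\in V(\la)^*$, evaluating a matrix coefficient on the $R$-matrix of
$w$ gives the element
\begin{equation}\label{Delta}
\De_w(\xi)=\sum_{\mathbf m\in\Nset^l}p_{\mathbf m}\,
\langle\xi,v_{\mathbf m}\rangle\,
F_{\be_l}^{m_l}\cdots F_{\be_1}^{m_1}\in\UU^-[w],
\end{equation}
where
\[
v_{\mathbf m}=(\tau E_{\be_1})^{m_1}\cdots(\tau E_{\be_l})^{m_l}v_{w,\la},
\qquad
p_{\mathbf m}=\prod_{j=1}^l
\frac{(q_{\al_j}^{-1}-q_{\al_j})^{m_j}}
{q_{\al_j}^{m_j(m_j-1)/2}[m_j]_{\al_j}!};
\]
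see \cite[8.30]{Ja} for the coefficients. This element is denoted by
$\phi_w(c^\la_\xi e_w^{-\la})$ in \cite{GY}. The element $\tau E_{\be_j}$
acts on $V(\la)$ as the conjugate of $E_{\al_j}$ by
$T_{\al_1}^{-1}\cdots T_{\al_{j-1}}^{-1}$, so the product telescopes:
\begin{equation}\label{telescope}
v_{\mathbf m}=E_{\al_1}^{m_1}T_{\al_1}^{-1}\,E_{\al_2}^{m_2}T_{\al_2}^{-1}
\cdots E_{\al_l}^{m_l}T_{\al_l}^{-1}v_\la .
\end{equation}
For $y\le w$ define
\begin{equation}\label{ideal}
I_w(y)=\{\De_w(\xi)\mid \la\in\PP^+,\ \xi\in V(\la)^*,\
\xi\perp\UU^-v_{y,\la}\}.
\end{equation}

\begin{theorem}[{Yakimov \cite[Theorem 3.1(a),(b)]{Y2}}]\label{class}
For all $\KK$, $q$, $\g$ and $w$ as in Theorem \ref{main}:

{\rm(i)} The map $y\mapsto I_w(y)$ is an isomorphism from the poset
$W^{\le w}$ onto the set of invariant prime ideals of $\UU^-[w]$, ordered by
inclusion.

{\rm(ii)} $\De_w(\xi_{y,\la})\notin I_w(y)$ for all $y\le w$ and
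$\la\in\PP^+$.
\end{theorem}

The subspace $\UU^-v_{y,\la}$ is spanned by weight vectors of weights at most
$y\la$, and $V(\la)_{u\la}$ is a line. So the definition \eqref{ideal} gives,
for every $u\in W$,
\begin{equation}\label{test}
\De_w(\xi_{u,\la})\notin I_w(y)\ \Longrightarrow\
v_{u,\la}\in\UU^-v_{y,\la}\ \Longrightarrow\ u\la\le y\la .
\end{equation}

\subsection{Deleting derivations}\label{cauchon}
Write $A=\UU^-[w]=A'[x;\sigma,\delta]$, where $A'=\UU^-[w']$ and
$x=F_{\be_l}$, and put $t=q_\al^{-2}$. By \cite[\S2]{Ca}, the powers of $x$
form an Ore set in $A$, the formula
\begin{equation}\label{theta}
\theta(a)=a+\sum_{m\ge1}
\frac{\delta^m\sigma^{-m}(a)}{(1-t)(1-t^2)\cdots(1-t^m)}\,x^{-m}
\end{equation}
defines a graded algebra embedding $\theta\colon A'\to A[x^{-1}]$, and
\begin{equation}\label{laurent}
A[x^{-1}]=\bigoplus_{n\in\Zset}x^n\theta(A'),\qquad
x\,\theta(a)=\theta(\sigma(a))\,x .
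\end{equation}

Cauchon's algorithm iterates this construction. It starts from
$x_i^{(l+1)}=F_{\be_i}$. For $j=l,\ldots,1$, the elements
$x_1^{(j+1)},\ldots,x_j^{(j+1)}$ generate a copy of $\UU^-[w_j]$. Step $j$
obtains $x_i^{(j)}$, for $i<j$, by applying the map $\theta$ of this copy to
$x_i^{(j+1)}$, and it keeps $x_i^{(j)}=x_i^{(j+1)}$ for $i\ge j$. Step $1$ is
trivial. Let $A^{(j)}$ be the algebra generated by the $x_i^{(j)}$, and put
$\ol x_i=x_i^{(1)}$.

Step $j$ also sends each invariant prime $P$ of $A^{(j+1)}$ to an invariant
prime $\varphi_j(P)$ of $A^{(j)}$. Let $z=x_j^{(j+1)}$. If $z\notin P$, then
$\varphi_j(P)=P[z^{-1}]\cap A^{(j)}$. If $z\in P$, then $\varphi_j(P)$ is the
kernel of the homomorphism $A^{(j)}\to A^{(j+1)}/P$ given by
$x_i^{(j)}\mapsto x_i^{(j+1)}+P$. The \emph{Cauchon diagram} of an invariant
prime $J$ of $A$ is
\[
\CD(J)=\{i\in[1,l]\mid\ol x_i\in\varphi_1\cdots\varphi_l(J)\},
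\]
and it determines $J$ \cite{Ca}.

We use this definition in recursive form. Let
$J'=\theta^{-1}(\varphi_l(J))$, an invariant prime of $A'$. Then
\begin{equation}\label{recursion}
\begin{aligned}
J'&=\theta^{-1}(J[x^{-1}]),&\quad \CD(J)&=\CD(J')&&\text{if }x\notin J,\\
J'&=J\cap A',&\quad \CD(J)&=\CD(J')\sqcup\{l\}&&\text{if }x\in J.
\end{aligned}
\end{equation}
The formulas for $J'$ restate the definition of $\varphi_l$. For the
diagrams, note that $x_l^{(j)}=x$ for all $j$, and that $x\in\varphi_j(P)$ if
and only if $x\in P$, because $P$ is completely prime. For $j<l$ the
subalgebras generated by the first $l-1$ generators contain $z$, so both
rules for $\varphi_j$ commute with contraction to them. On these subalgebras
the steps $j<l$ are the algorithm for $\theta(A')\cong A'$. This gives
\eqref{recursion}.

\section{Cauchon diagrams of the Demazure ideals}\label{diagrams}

\subsection{Reduction to one step}
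We keep the notation of \S\ref{cauchon}. The following theorem describes the
first step of the algorithm; compare \cite[Theorem 4.5]{GY}.

\begin{theorem}\label{step}
Let $l\ge1$ and $y\le w$.

{\rm(i)} We have $x\notin I_w(y)$ if and only if $y\le w'$. In that case
$I_w(y)'=I_{w'}(y)$.

{\rm(ii)} If $y\not\le w'$, then $I_w(y)'=I_{w'}(ys)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $l=0$ both sets are empty. For $l\ge1$, Theorem \ref{step} and
\eqref{recursion} show that $\CD(I_w(y))$ equals $\CD(I_{w'}(y))$ if
$y\le w'$, and equals $\CD(I_{w'}(ys))\sqcup\{l\}$ otherwise. By Lemma
\ref{words}, $\LP_\ib(y)$ satisfies the same recursion. The theorem follows
by induction on $l$.
\end{proof}

\subsection{Leading coefficients}\label{leading}
By \eqref{laurent}, each $b\in A[x^{-1}]$ has a unique expansion
$b=\sum_n x^n\theta(b_n)$ with $b_n\in A'$. By \eqref{theta}, $\theta(a)-a$
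has negative degree in $x$. Hence the degree of $b\ne0$ is the largest $n$
with $b_n\neq0$, and for $a\in A'$,
\begin{equation}\label{top}
b\in x^Na+\sum_{0\le m<N}x^mA'\ \Longrightarrow\ b_N=a .
\end{equation}

\begin{lemma}\label{ore}
The map $J\mapsto J'$ is a bijection from the invariant primes of $A$ that do
not contain $x$ onto the invariant primes of $A'$. If $J$ is such a prime and
$b\in J$, then $b_n\in J'$ for all $n$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to $A[x^{-1}]$, acting on elements of weight $\gamma$ by
$q^{\langle\be_l,\gamma\rangle}$. By \eqref{laurent}, the automorphism
\begin{equation}\label{psi}
\psi(b)=\sigma(x^{-1}bx)
\end{equation}
acts on $x^n\theta(A')$ by the scalar $t^n$. These scalars are distinct, and
$\psi$ preserves every graded ideal. So the graded ideals of $A[x^{-1}]$ are
exactly the sums $\bigoplus_n x^n\theta(L)$, with $L$ a graded ideal of $A'$.
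The corresponding quotient $(A'/L)[x^{\pm1};\sigma]$ is a domain if and only
if $A'/L$ is. Finally, $J\mapsto J[x^{-1}]$ identifies the graded completely
prime ideals of $A$ that avoid $x$ with those of $A[x^{-1}]$. Both claims
follow.
\end{proof}

\begin{lemma}\label{minor}
Let $\la\in\PP^+$, $\xi\in V(\la)^*$ and $N=\langle\la,\al^\vee\rangle$. Then
\[
\De_w(\xi)\in c_N\,x^N\De_{w'}(\xi)+\sum_{0\le m<N}x^mA',
\]
where $c_N=(q_\al^{-1}-q_\al)^Nq_\al^{-N(N-1)/2}\neq0$. In particular,
$\De_w(\xi)=\De_{w'}(\xi)$ if $N=0$.
\end{lemma}

\begin{proof}
We have $T_\al^{-1}v_\la=F_\al^Nv_\la/[N]_\al!$ by \cite[8.6]{Ja}. Thus
$E_\al^mT_\al^{-1}v_\la$ is zero for $m>N$ and equals $[N]_\al!\,v_\la$ for
$m=N$. Substitute this in \eqref{telescope}, and group the terms of
\eqref{Delta} according to $m_l$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{step}}
Let $Y=\{y\le w\mid x\notin I_w(y)\}$. By Lemma \ref{ore} and Theorem
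\ref{class}(i), there is a bijection
\[
f\colon Y\to W^{\le w'}\quad\text{such that}\quad I_w(y)'=I_{w'}(f(y)).
\]
Take $y\in Y$ and put $u=f(y)$. For each $\la\in\PP^+$, Theorem
\ref{class}(ii) gives $\De_{w'}(\xi_{u,\la})\notin I_{w'}(u)=I_w(y)'$. By
Lemma \ref{minor} and \eqref{top}, a nonzero multiple of this element is one
of the coefficients $b_n$ of $b=\De_w(\xi_{u,\la})$. Hence $b\notin I_w(y)$
by Lemma \ref{ore}, and $v_{u,\la}\in\UU^-v_{y,\la}$ by \eqref{test}. As this
holds for all $\la$, the definition \eqref{ideal} gives
$I_w(y)\subseteq I_w(u)$. By Theorem \ref{class}(i),
\[
y\le f(y)\le w'\qquad\text{for all }y\in Y.
\]
So $Y\subseteq W^{\le w'}$. These finite sets are in bijection, hence equal.
Now $f$ is a permutation of a finite poset with $f(y)\ge y$ for all $y$, and
therefore it is the identity. \qed

\subsection{Proof of the second part of Theorem \ref{step}}
Let $y\not\le w'$. By the first part, $x\in I_w(y)$. Thus
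$I_w(y)'=I_w(y)\cap A'$, and this ideal equals $I_{w'}(u)$ for some
$u\le w'$. Let $\la$ be the sum of all fundamental weights other than
$\varpi_\al$. Its stabilizer in $W$ is $\{1,s\}$. By the case $N=0$ of Lemma
\ref{minor}, for every $\xi\in V(\la)^*$ we have
\[
\De_w(\xi)\notin I_w(y)\iff\De_{w'}(\xi)\notin I_{w'}(u).
\]
By Theorem \ref{class}(ii), the left side holds for $\xi=\xi_{y,\la}$ and the
right side holds for $\xi=\xi_{u,\la}$. Applying \eqref{test} to the opposite
side in each case gives $y\la\le u\la$ and $u\la\le y\la$. Hence
$u\in\{y,ys\}$. Since $u\le w'$ and $y\not\le w'$, we conclude that $u=ys$.
\qed

\medskip
This completes the proof of Theorem \ref{main}.

\section{Cauchon generators and quantum minors}\label{generators}

\subsection{The formula}
For $j\in[1,l]$ let $\kappa(j)$ be the least $k>j$ with $\al_k=\al_j$, or
$\infty$ if there is none. Put
\[
\De_j=\De_w(\xi_{w_{j-1},\varpi_{\al_j}}),\qquad \De_\infty=1.
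\]
These elements are nonzero by Theorem \ref{class}(ii). The next result is
\cite[Theorem 1.3]{GY}; see \cite{Ca2} for quantum matrices and
\cite{GoY,LY,O} for later treatments and extensions.

\begin{theorem}\label{gens}
In the setting of Theorem \ref{main}, for all $j\in[1,l]$,
\[
\ol x_j=(q_{\al_j}^{-1}-q_{\al_j})^{-1}\De_{\kappa(j)}^{-1}\De_j .
\]
\end{theorem}

We need one more known fact. For $v\in W$ and $\la\in\PP^+$, the element
$\De_v(\xi_{1,\la})$ commutes up to a power of $q$ with each homogeneous
element of $\UU^-[v]$. This is the case $y=1$ of \cite[eq.~(3.1)]{Y2}, since
$I_v(1)=0$.

\subsection{Proof of Theorem \ref{gens}}
Fix $j$, and put $u=w_{j-1}$ and $\la=\varpi_{\al_j}$. For $k<j$ the root
$u^{-1}\be_k$ is negative, so $u\la-\be_k$ is not a weight of $V(\la)$, and
$\xi_{u,\la}$ vanishes on the image of $\tau E_{\be_k}$. Therefore only the
terms of \eqref{Delta} with $m_1=\cdots=m_{j-1}=0$ contribute to $\De_j$.
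Since $\xi_{u,\la}\circ T_{u^{-1}}^{-1}=\xi_{1,\la}$, formula
\eqref{telescope} gives
\[
\De_j=T_u\big(\De_{u^{-1}w}(\xi_{1,\la})\big),
\]
where the right side is computed from the word $(\al_j,\ldots,\al_l)$. The
automorphism $T_u$ sends the last root vector of this word to $x$. So the
homogeneous element $\De_j$ commutes with $x$ up to a scalar. It is thus an
eigenvector of the automorphism \eqref{psi}, and it lies in a single summand
of \eqref{laurent}.

Put $\De'_j=\De_{w'}(\xi_{u,\la})$, which is nonzero by Theorem
\ref{class}(ii). Lemma \ref{minor} and \eqref{top} now give
\[
\De_j=
\begin{cases}
(q_\al^{-1}-q_\al)\,x\,\theta(\De'_j)&\text{if }\al_j=\al,\\
\theta(\De'_j)&\text{if }\al_j\ne\al.
\end{cases}
\]
For $j=l$ only $\mathbf m=0$ contributes to $\De'_l$, so $\De'_l=1$. Since
$\ol x_l=x$, this proves the theorem for $j=l$.

For $j<l$, set $\De'_\infty=1$ and extend $\theta$ to the division ring of
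fractions of $A'$. The left factors cancel, and
\[
\De_{\kappa(j)}^{-1}\De_j=\theta\big((\De'_{\kappa(j)})^{-1}\De'_j\big).
\]
The successor function of $\ib'$ is $\kappa$ with the value $l$ replaced by
$\infty$, and $\De'_l=\De'_\infty$. By induction on $l$, the right side is
therefore $(q_{\al_j}^{-1}-q_{\al_j})\,\theta(\ol x_j')$, where $\ol x_j'$ is
the $j$-th element produced by the algorithm for $A'$. Finally
$\theta(\ol x_j')=\ol x_j$, by the description of the algorithm in
\S\ref{cauchon}. \qed

\end{document}
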